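\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Hamiltonian circle actions with seven fixed points]{Hamiltonian periodic flows with exactly seven equilibrium points in dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian circle action on a compact, connected symplectic manifold of dimension twelve has at least seven fixed points. We prove that if it has exactly seven, then its weights, integral cohomology ring, and Chern classes are those of a linear action on $\CP^6$.
\end{abstract}

\maketitle

\section{Introduction}

The equilibrium points of a Hamiltonian periodic flow are the critical points of its energy function. On a compact symplectic manifold of dimension $2n$, Morse theory produces at least $n+1$ of them, and the linear actions on $\CP^n$ attain this number. A basic problem, raised by S. Tolman as a symplectic version of a conjecture of T. Petrie, is to determine the other actions which attain it \cite{T}, \cite{P}.

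For odd $n$ there are others. Quadrics give examples for every odd $n\geq 3$, the Fano threefolds $V_5$ and $V_{22}$ give examples for $n=3$ \cite{M}, and a coadjoint orbit of $G_2$ gives one for $n=5$. Tolman found all possible cohomology rings and Chern classes for $n=3$ \cite{T}.

For even $n$, only $\CP^n$ is known. When $n=2$ it is the only example, by Y. Karshon's classification \cite{K}. D. Jang proved that it is in fact the only compact, connected symplectic manifold, of any dimension, with a symplectic circle action having three fixed points \cite{J}. For $n=4$, L. Godinho and S. Sabatini showed that the weights are those of $\CP^4$ under an additional hypothesis, using a computer search \cite{GS}; Jang and Tolman then removed the hypothesis \cite{JT}. To our knowledge, the results in higher dimensions all assume something more about the manifold or the action, for instance the value of the first Chern class \cite{H}, \cite{L}. Here we settle the next even case, $n=6$, with no such assumption and without a computer.

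The proof studies the involution $-1\in S^1$. Wu's formula shows that the degree of the manifold is odd. It follows that the involution fixes exactly two submanifolds, each of which again has the least possible number of fixed points. We then expand the equivariant $\chi_y$-genus around the involution. The constant term leaves finitely many possibilities for the normal bundles, and only one of them is integral. The next term determines the weights. The idea of evaluating a rigid genus at an involution comes from F. Hirzebruch \cite{Hi} and from Hirzebruch and P. Slodowy \cite{HS}. The use of the $\chi_y$-genus to recognize $\CP^n$ goes back to A. Libgober and J. Wood, who treated K\"ahler manifolds already known to be homotopy equivalent to $\CP^n$, for $n\leq 6$ \cite{LW}.

Call a compact, connected symplectic manifold of dimension $2n$ with a Hamiltonian circle action \emph{minimal} if it has exactly $n+1$ fixed points $p_0,\dots,p_n$. Call it \emph{linear} if, in addition, there are real numbers $b_0,\dots,b_n$ such that the weights at $p_i$ are $\{b_i-b_j\}_{j\neq i}$ for every $i$.

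\begin{theo}\label{main}
Every minimal manifold $M$ of dimension $12$ is linear. Its weights are those of a linear circle action on $\CP^6$, and
\[
H^*(M;\Z)=\Z[x]/(x^7),\qquad c(M)=(1+x)^7 .
\]
\end{theo}

\begin{proof}
Dividing by the kernel of the action, we may assume that it is effective. By Proposition \ref{three}, the larger component of the fixed set of the involution has codimension two, four, or six. In these cases $M$ is linear by Propositions \ref{two}, \ref{four}, and \ref{six}, respectively. Lemma \ref{linear} gives the remaining statements.
\end{proof}

\begin{cor}
A compact, connected K\"ahler manifold of complex dimension six which has a holomorphic circle action with exactly seven fixed points is biholomorphic to $\CP^6$. In particular, $\CP^6$ is the only smooth projective sixfold with a $\mathbb{C}^*$-action having exactly seven fixed points.
\end{cor}

\begin{proof}
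Average the K\"ahler form. The action is then Hamiltonian by Frankel's theorem \cite{F}. By Theorem \ref{main}, the first Chern class is seven times an integral K\"ahler class. By a theorem of Kobayashi and Ochiai, this characterizes $\CP^6$ among compact complex sixfolds \cite{KO}.
\end{proof}

We do not settle the problem for even $n\geq 8$, and we do not claim that $M$ in Theorem \ref{main} is symplectomorphic to $\CP^6$. Section 3 holds in every dimension, while the later sections use $n=6$.

\section{Background and notation}

For an isolated fixed point $p$, let $\Sigma_p$ be the multiset of weights at $p$, and let $\lambda_p$ be the number of negative weights. We write $H^*_{S^1}(\mathrm{pt};\Z)=\Z[t]$.

\begin{theo}[\cite{AB}, \cite{BV}]\label{abbv}
Suppose that a symplectic circle action on a compact $2n$-manifold $M$ has isolated fixed points. Then for every $\alpha\in H^*_{S^1}(M;\Q)$,
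\[
\int_M\alpha=\sum_p\frac{\alpha|_p}{t^n\prod_{w\in\Sigma_p}w}.
\]
\end{theo}

The next statement is the rigidity of the $\chi_y$-genus.

\begin{theo}[\cite{Ko}, \cite{HT}, \cite{Li}]\label{rigid}
Under the same hypotheses, the following identity of rational functions in $y$ and $z$ holds:
\[
\sum_p\prod_{w\in\Sigma_p}\frac{1+yz^w}{1-z^w}=\sum_p(-y)^{\lambda_p}.
\]
\end{theo}

We also need the standard consequences of Morse theory for the moment map.

\begin{lem}[\cite{Ki}, \cite{T}]\label{morse}
Let $(M,\omega)$ be minimal, of dimension $2n>0$.
\begin{enumerate}
\item For $0\leq i\leq n$ there is exactly one fixed point $p_i$ with $i$ negative weights, and $H^{2i}(M;\Z)\cong\Z$. The odd cohomology vanishes.
\item The map $H^*_{S^1}(M;\Z)\to H^*(M;\Z)$ is onto, and its kernel is generated by $t$. An equivariant class is determined by its restrictions to the fixed points.
\item There is a class $\theta\in H^2_{S^1}(M;\Z)$ with $\theta|_{p_0}=0$ and $\theta|_{p_1}=wt$, where $w$ is the negative weight at $p_1$.
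\item The class $c_1(M)$ is a positive multiple of $[\omega]$.
\end{enumerate}
\end{lem}

Let $x=x_M$ be the generator of $H^2(M;\Z)$ which is a positive multiple of $[\omega]$. The \emph{degree} $d$ and the \emph{index} $\iota$ of $M$ are the positive integers defined by
\[
d=\int_Mx^n,\qquad c_1(M)=\iota x .
\]
Fix a lift $\tilde x\in H^2_{S^1}(M;\Z)$ of $x$, and write $\tilde x|_{p_i}=a_it$. Let $\Gamma_i$ be the sum of the weights at $p_i$. The equivariant first Chern class differs from $\iota\tilde x$ by a multiple of $t$, so
\begin{equation}\label{gamma}
\Gamma_i-\Gamma_j=\iota(a_i-a_j).
\end{equation}

We use the following classification results.

\begin{theo}[\cite{H}]\label{hattori}
The index of a minimal manifold of dimension $2n$ is at most $n+1$. If it equals $n+1$, then the manifold is linear.
\end{theo}

\begin{theo}[\cite{K}, \cite{J}, \cite{T}, \cite{JT}]\label{low}
Minimal manifolds of dimension $2$, $4$, and $8$ are linear. For a minimal manifold of dimension $6$, the pair $(\iota,d)$ is one of $(4,1)$, $(3,2)$, $(2,5)$, and $(1,22)$.
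\end{theo}

\section{Preliminaries}

Throughout this section $M$ is minimal, of dimension $2n>0$.

\begin{lem}\label{product}
The integers $a_i$ are distinct, and
\begin{equation}\label{prod}
\prod_{j\neq i}(a_i-a_j)=d\prod_{w\in\Sigma_{p_i}}w\qquad\text{for all } i.
\end{equation}
Every class in $H^{2r}_{S^1}(M;\Q)$ is a homogeneous polynomial of degree $r$ in $\tilde x$ and $t$.
\end{lem}

\begin{proof}
The class $\prod_{j\neq i}(\tilde x-a_jt)$ has integral $d$ and vanishes at each $p_j$ with $j\neq i$. Theorem \ref{abbv} gives \eqref{prod}, whose right side is not zero. The last statement follows by induction on $r$ from Lemma \ref{morse}, since $x$ generates $H^*(M;\Q)$.
\end{proof}

\begin{lem}\label{linear}
If $M$ is linear, then the weights at $p_i$ are $\{a_i-a_j\}_{j\neq i}$. Moreover, $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $c(M)=(1+x)^{n+1}$.
\end{lem}

\begin{proof}
Let the weights be $b_i-b_j$. By \eqref{gamma}, $b_i-b_j=m(a_i-a_j)$, where $m=\iota/(n+1)$. Since $b_0$ is the largest of the $b_j$, the negative weight at $p_1$ is $m(a_1-a_0)$. The class $\theta$ of Lemma \ref{morse} is an integer multiple of $\tilde x-a_0t$, so $m$ is an integer. Now \eqref{prod} reads $dm^n=1$, and hence $m=d=1$.

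Since $x^n$ is a generator, so is every $x^i$. The total equivariant Chern class is $\prod_{j=0}^n(1+\tilde x-a_jt)$, because the two classes agree at each fixed point.
\end{proof}

The next lemma is a form of the classical description of involutions on mod $2$ projective spaces \cite[Chapter VII]{B}. We give a direct proof, which compares prime powers in \eqref{prod} in the manner of \cite{P}.

\begin{lem}\label{involution}
Assume that the action is effective and that $d$ is odd. Then $M^{\Z_2}$ has exactly two components. They are minimal, and their dimensions add up to $2n-2$. If $F$ is a component of positive dimension, then the degree of $F$ is odd, and $x|_F$ is an odd positive multiple of $x_F$.
\end{lem}

\begin{proof}
Fix $i$. For $l\geq1$, let $G_l$ be the component of $M^{\Z_{2^l}}$ containing $p_i$. The number of weights at $p_i$ divisible by $2^l$ is $\frac12\dim G_l$. The action on $G_l$ is Hamiltonian, so $G_l$ contains at least $\frac12\dim G_l+1$ fixed points. Each such point $p_j$ satisfies $a_j\equiv a_i \pmod{2^l}$, because $\Z_{2^l}$ acts by a single character on the restriction to $G_l$ of the equivariant line bundle with class $\tilde x$. Therefore
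\[
\#\{w\in\Sigma_{p_i}: 2^l\mid w\}\leq\#\{j\neq i: 2^l\mid a_i-a_j\}.
\]
Summed over $l$, the two sides give the exponents of $2$ in the two products in \eqref{prod}. These exponents agree since $d$ is odd. Hence equality holds for every $l$.

Let $I=\{j: a_j\equiv a_i \pmod 2\}$ and $F=G_1$. We have shown that $f=\frac12\dim F$ equals $|I|-1$. Thus $F$ contains exactly the fixed points $p_j$ with $j\in I$, and it is minimal. Every component of $M^{\Z_2}$ contains a fixed point, so the components correspond to the parities of the $a_j$. Both parities occur, since $M^{\Z_2}\neq M$. This proves the statements about the number and the dimensions of the components.

Finally, let $f>0$. Then $x|_F=sx_F$ for a positive integer $s$. Localization on $F$ gives
\[
s^f\int_Fx_F^f=\prod_{j\in I\setminus\{i\}}(a_i-a_j)\Big/\prod_{w\in\Sigma_{p_i},\ w\text{ even}}w .
\]
By \eqref{prod} this integer differs from $d$ only by odd factors, so it is odd.
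\end{proof}

We now rewrite Theorem \ref{rigid}. Put $z=e^{-2\tau}$ and $y=-(1-u)/(1+u)$, and multiply by $(1+u)^n$. The result is
\begin{equation}\label{coth}
\sum_{i=0}^n\prod_{w\in\Sigma_{p_i}}(1+u\coth w\tau)=E_n(u),
\end{equation}
where
\[
E_n(u)=\frac{(1+u)^{n+1}-(1-u)^{n+1}}{2u}=\sum_{r\geq0}\binom{n+1}{2r+1}u^{2r}.
\]
The coefficients of $u\tau$ and $u\tau^3$ in \eqref{coth} show that
\begin{equation}\label{sums}
\sum_i\Gamma_i=0,\qquad \sum_i\sum_{w\in\Sigma_{p_i}}w^3=0 .
\end{equation}
Replacing $\tau$ by $\tau+\pi\sqrt{-1}/2$ in \eqref{coth}, we obtain the identity on which the proof rests:
\begin{equation}\label{key}
\sum_{i=0}^n\ \prod_{\substack{w\in\Sigma_{p_i}\\ w\text{ even}}}(1+u\coth w\tau)\prod_{\substack{w\in\Sigma_{p_i}\\ w\text{ odd}}}(1+u\tanh w\tau)=E_n(u).
\end{equation}

Let $F$ be a component of $M^{\Z_2}$ of dimension $2f$, with normal bundle $N$. The weights of $TF$ are the even weights, and those of $N$ are the odd weights. Let $x_1,\dots,x_f$ and $y_1,\dots,y_{n-f}$ be the Chern roots of $TF$ and $N$, and define
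\[
\Phi_F(u)=\int_F\ \prod_{k=1}^f(x_k+ux_k\coth x_k)\prod_{k=1}^{n-f}(1+u\tanh y_k).
\]
This polynomial has degree at most $2f$, since $\tanh y_k$ has no constant term. By Theorem \ref{abbv} for $F$, the fixed points in $F$ contribute to \eqref{key} a power series in $\tau$ whose constant term is $\Phi_F(u)$. Hence
\begin{equation}\label{phi}
\sum_F\Phi_F(u)=E_n(u).
\end{equation}

\begin{lem}\label{average}
Assume that the action is effective and that $d$ is odd. For each component $F$ of $M^{\Z_2}$ of dimension $2f>0$, define a positive rational number $\rho_F$ by
\[
c_1(M)|_F=\frac{\rho_F}{f+1}\,c_1(F).
\]
Then, summing over these components,
\[
\sum_F\binom{f+1}{2}(\rho_F-n-1)=0 .
\]
\end{lem}

\begin{proof}
Since $F$ is minimal, \eqref{coth} applies to $F$. Its constant term in $\tau$ is
\[
\int_F\prod_k(x_k+ux_k\coth x_k)=E_f(u).
\]
The coefficients of $u^0$ and $u^2$ give $c_f[F]=f+1$ and $\frac13(c_1c_{f-1}-fc_f)[F]=\binom{f+1}{3}$. Thus we recover the known formula \cite{LW}, \cite{GS}
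\begin{equation}\label{c1c}
c_1c_{f-1}[F]=(f+1)\binom{f+1}{2}.
\end{equation}
The coefficient of $u^2$ in $\Phi_F$ is therefore
\[
\binom{f+1}{3}+\int_Fc_{f-1}(F)c_1(N)=\binom{f+1}{3}+(\rho_F-f-1)\binom{f+1}{2}.
\]
By \eqref{phi}, these numbers add up to $\binom{n+1}{3}$. On the other hand, any three fixed points either lie in one component or split as two and one. So
\[
\binom{n+1}{3}=\sum_F\left[\binom{f+1}{3}+(n-f)\binom{f+1}{2}\right].
\]
Subtracting gives the lemma.
\end{proof}

We shall compare \eqref{key} with the corresponding identity for a linear action.

\begin{lem}\label{model}
Let $b_0,\dots,b_n$ be distinct real numbers, and divide $\{0,\dots,n\}$ into two parts. Write $i\sim j$ if $i$ and $j$ lie in the same part. Then
\[
\sum_{i=0}^n\ \prod_{j\sim i,\ j\neq i}\bigl(1+u\coth((b_i-b_j)\tau)\bigr)\prod_{j\not\sim i}\bigl(1+u\tanh((b_i-b_j)\tau)\bigr)=E_n(u).
\]
\end{lem}

\begin{proof}
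Put $z_j=e^{2b_j\tau}$ on one part and $z_j=-e^{2b_j\tau}$ on the other. Consider the form
\[
\frac{dz}{z}\prod_{j=0}^n\frac{(1+u)z-(1-u)z_j}{z-z_j}.
\]
Its residue at $z_i$ is $2u$ times the $i$-th summand above. Its residues at $0$ and $\infty$ are $(1-u)^{n+1}$ and $-(1+u)^{n+1}$. The sum of all residues is zero.
\end{proof}

\section{Reduction of Theorem \ref{main} to three cases}

From now on $M$ is minimal of dimension $12$, and the action is effective. Note that
\[
E_6(u)=7+35u^2+21u^4+u^6 .
\]

\begin{pro}\label{three}
The degree and the index of $M$ are odd. Hence $M^{\Z_2}$ consists of two minimal manifolds $F$ and $F'$, of dimensions $2f$ and $2f'$, where $(f,f')$ is $(5,0)$, $(4,1)$, or $(3,2)$.
\end{pro}

\begin{proof}
The odd cohomology of $M$ with $\Z_2$ coefficients vanishes, so the total Wu class is $v=1+v_2+v_4+v_6$. The relation $w(M)=Sq\,v$ gives
\[
w_2=v_2,\qquad w_4=v_4+v_2^2,\qquad w_6=v_6+Sq^2v_4,\qquad w_{12}=v_6^2 .
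\]
We have $Sq^2w_4=w_2w_4+w_6$ and $Sq^2(w_2^2)=0$. Hence $v_6=w_2w_4$, and
\[
c_1^2c_2^2[M]\equiv w_{12}[M]\equiv\chi(M)=7\pmod 2 .
\]
Let $\gamma$ generate $H^4(M;\Z)$, and write $x^2=m\gamma$ and $c_2(M)=l\gamma$. Then $\iota^2ml^2\int_M\gamma^3$ is odd. So $\iota$ and $d=m^3\int_M\gamma^3$ are odd. Now apply Lemma \ref{involution}.
\end{proof}

We keep this notation. Let $N$ and $N'$ be the normal bundles of $F$ and $F'$, and let $I$ and $I'$ be the sets of indices of their fixed points. Put $\xi=x_F$ and, if $f'>0$, put $\xi'=x_{F'}$. Write
\[
c_1(M)|_F=R\,\xi,\qquad c_1(M)|_{F'}=R'\xi' .
\]
By Lemma \ref{involution} and Proposition \ref{three}, $R$ and $R'$ are odd positive integers. If $F$ is linear then $\rho_F=R$, and similarly for $F'$.

Set $b_i=\Gamma_i/7$. By \eqref{gamma} and \eqref{sums}, these numbers are distinct and their sum is zero. Our goal is to show that $\Sigma_{p_i}$ equals
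\[
\Lambda_i=\{b_i-b_j\}_{j\neq i}.
\]
Let $e_r$ denote the $r$-th elementary symmetric function. Apply Lemma \ref{product} to the $r$-th equivariant Chern class, and note that $e_r(\Lambda_i)=e_r(b_i-b_0,\dots,b_i-b_6)$. It follows that for $1\leq r\leq 6$ there is a polynomial $D_r$ of degree at most $r$ with
\begin{equation}\label{D}
e_r(\Sigma_{p_i})-e_r(\Lambda_i)=D_r(b_i)\qquad\text{for all } i.
\end{equation}
By the choice of the $b_i$, we have $D_1=0$.

\begin{lem}\label{compare}
Assume that $f'>0$, that $F$ and $F'$ are linear, that $R=R'=7$, and that the Euler class of $N$ is $\xi^{6-f}$.
\begin{enumerate}
\item The even weights at $p_i$ are the numbers $b_i-b_j$, where $p_j$ runs over the other fixed points in the same component as $p_i$.
\item $D_6=0$. In particular, the odd weights at $p_i$ have the same sum and the same product as the numbers $b_i-b_j$, where $p_j$ runs over the fixed points in the other component.
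\item If $\Sigma_{p_i}=\Lambda_i$ for all $i\in I$, then $M$ is linear.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be one seventh of the equivariant first Chern class of $M$, so that $X|_{p_i}=b_it$. Its restrictions to $F$ and $F'$ are rational equivariant lifts of $\xi$ and $\xi'$. Thus (1) follows from Lemma \ref{linear}.

By \eqref{gamma} and \eqref{prod}, there is a constant $\kappa$ with $e_6(\Sigma_{p_i})=\kappa\,e_6(\Lambda_i)$ for all $i$. By (1), the equivariant Euler class of $N$ agrees with $\kappa\prod_{j\in I'}(X-b_jt)$ at every fixed point of $F$. So the Euler class of $N$ is $\kappa\,\xi^{6-f}$. Since $6-f\leq f$, we have $\xi^{6-f}\neq0$, and hence $\kappa=1$. Together with $D_1=0$, this proves (2).

In (3), each $D_r$ has the $f+1$ roots $b_i$, $i\in I$. So $D_r=0$ for $r\leq f$. For $i\in I'$, the polynomial
\[
\prod_{w\in\Sigma_{p_i}}(z+w)-\prod_{w\in\Lambda_i}(z+w)=\sum_{r=f+1}^{5}D_r(b_i)z^{6-r}
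\]
therefore has degree at most $5-f=f'$. It vanishes at $0$, and by (1) it vanishes at the $f'$ distinct nonzero numbers $b_j-b_i$ with $j\in I'\setminus\{i\}$. Hence it is zero, and $\Sigma_{p_i}=\Lambda_i$.
\end{proof}

\section{The codimension two and codimension four cases}

\begin{pro}\label{two}
If $(f,f')=(5,0)$, then $M$ is linear.
\end{pro}

\begin{proof}
Lemma \ref{average} gives $\rho_F=7$. So $c_1(F)=\frac67c_1(M)|_F$, and $c_1(N)=\frac{\iota}{7}\,x|_F$. But $c_1(N)$ is the restriction of the Poincar\'e dual of $F$, which is an integer multiple of $x$. Hence $7$ divides $\iota$. By Theorem \ref{hattori}, $\iota=7$ and $M$ is linear.
\end{proof}

\begin{pro}\label{four}
If $(f,f')=(4,1)$, then $M$ is linear.
\end{pro}

\begin{proof}
By Theorem \ref{low}, $F$ and $F'$ are linear. Write $c(N)=1+A\xi+B\xi^2$, where $A=R-5$ and $B$ are integers. Since $c(F)=(1+\xi)^5$, the polynomial $\Phi_F(u)$ is the residue at $\xi=0$ of
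\[
u^{-1}(1+u\coth\xi)^5\,\Pi\,d\xi,\qquad \Pi=(1+u\tanh y_1)(1+u\tanh y_2).
\]
Substitute $T=\tanh\xi$, so that $d\xi=dT/(1-T^2)$. Then $\Phi_F(u)$ is the sum of the coefficients of $T^0$, $T^2$, and $T^4$ in $u^{-1}(T+u)^5\,\Pi$. Modulo $T^5$ we have $\xi=T+T^3/3$, and
\[
\Pi=1+u\Bigl(AT+\frac{A-A^3+3AB}{3}T^3\Bigr)+u^2B\Bigl(T^2+\frac{2-A^2+2B}{3}T^4\Bigr).
\]
The polynomial $\Phi_{F'}$ has degree at most $2$. So the coefficients of $u^6$ and $u^4$ in \eqref{phi} give
\[
B(5-A^2+2B)=3,\qquad 1+10B+\tfrac53A(4-A^2+3B)=21 .
\]
In the first equation $B$ divides $3$, and the integer solutions are $(A,B)=(2,1)$, $(-2,1)$, and $(0,-3)$. For these, the left side of the second equation is $21$, $1$, and $-29$. Thus $A=2$ and $B=1$. Then $R=7$, and $R'=7$ by Lemma \ref{average}.

Now Lemma \ref{compare} applies. There are two odd weights at each fixed point of $F$, and they are determined by their sum and product. So $\Sigma_{p_i}=\Lambda_i$ for $i\in I$, and $M$ is linear.
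\end{proof}

\section{The codimension six case}

In this section $(f,f')=(3,2)$. We first determine the Chern classes of $N$, and then the weights.

\begin{lem}\label{chern}
The manifolds $F$ and $F'$ are linear, $R=R'=7$, and $c(N)=(1+\xi)^3$.
\end{lem}

\begin{proof}
By Theorem \ref{low}, $F'$ is linear. Let $h$ and $\delta$ be the index and the degree of $F$. Since $\delta$ is odd, the same theorem shows that $(h,\delta)$ is $(4,1)$ or $(2,5)$. By \eqref{c1c}, $\int_F\xi\,c_2(F)=24/h$. Put
\[
q=\int_F\xi\,\bigl(c_1(F)^2-2c_2(F)\bigr)=h^2\delta-\frac{48}{h}.
\]
Thus $q=4$ if $h=4$, and $q=-4$ if $h=2$. Since $\rho_F=4R/h$ and $\rho_{F'}=R'$, Lemma \ref{average} gives
\begin{equation}\label{RR}
R'=21-\frac{8R}{h}.
\end{equation}

We have $c_1(N)=A\xi$ with $A=R-h$, and $c_1(N')=(R'-3)\xi'$. Define integers
\[
B=\int_F\xi\,c_2(N),\qquad B'=\int_{F'}c_2(N').
\]
The coefficient of $u^6$ in \eqref{phi} gives $\int_Fc_3(N)=1$. The coefficient of $u^4$ in $\Phi_{F'}$ is $B'$. The coefficient of $u^4$ in $\Phi_F$ is
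\[
\int_F\Bigl[\tfrac13\Bigl(\sum_kx_k^2\Bigr)c_1(N)-\tfrac13\sum_ky_k^3+c_1(F)c_2(N)\Bigr]=\frac{qA-\delta A^3}{3}+RB-1 ,
\]
where we used $\sum_k y_k^3=c_1(N)^3-3c_1(N)c_2(N)+3c_3(N)$. These two coefficients add up to $21$, so
\begin{equation}\label{K}
B'+RB=K,\qquad\text{where}\quad K=22+\frac{\delta A^3-qA}{3}.
\end{equation}

Next, $H^4(M;\Q)$ is one-dimensional, so $c_2(M)=g\,c_1(M)^2$ for some $g\in\Q$. Restricting this relation to $F$ and to $F'$ gives
\[
\delta R^2g=\frac{24}{h}+h\delta A+B,\qquad R'^2g=3R'-6+B'.
\]
Eliminate $g$, and use \eqref{K} to eliminate $B'$. The result is
\begin{equation}\label{B}
(R'^2+\delta R^3)B=\delta R^2(K+3R'-6)-R'^2\Bigl(\frac{24}{h}+h\delta A\Bigr).
\end{equation}
Since $R$ is odd and $R,R'>0$, equation \eqref{RR} leaves eight possibilities:
\[
\begin{array}{c|r|r|r|r|l}
(h,\delta)&R&R'&A&K&\text{equation \eqref{B}}\\ \hline
(4,1)&1&19&-3&17&362B=2234\\
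(4,1)&3&15&-1&23&252B=108\\
(4,1)&5&11&1&21&246B=-10\\
(4,1)&7&7&3&27&392B=1176\\
(4,1)&9&3&5&57&738B=4626\\
(2,5)&1&17&-1&19&294B=-258\\
(2,5)&3&9&1&25&216B=288\\
(2,5)&5&1&3&71&626B=8458
\end{array}
\]
Only in the fourth row is $B$ an integer. Hence $h=4$, $R=R'=7$, and $A=B=3$. By Theorem \ref{hattori}, $F$ is linear. Since also $\int_Fc_3(N)=1$, we get $c(N)=(1+\xi)^3$.
\end{proof}

\begin{pro}\label{six}
If $(f,f')=(3,2)$, then $M$ is linear.
\end{pro}

\begin{proof}
By Lemma \ref{chern}, the hypotheses of Lemma \ref{compare} hold. Let $O_i$ be the multiset of odd weights at $p_i$, and let $O_i^0=\{b_i-b_j\}$, where $p_j$ runs over the fixed points of the component not containing $p_i$. By Lemma \ref{compare}, $O_i$ and $O_i^0$ have the same sum and the same product, and the remaining elements of $\Sigma_{p_i}$ and $\Lambda_i$ agree. So \eqref{D} gives
\begin{equation}\label{e2}
e_2(O_i)-e_2(O_i^0)=D_2(b_i),\qquad \sum_{w\in O_i}w^2-\sum_{w\in O_i^0}w^2=-2D_2(b_i).
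\end{equation}
For $i\in I$ the multiset $O_i$ has three elements. By Lemma \ref{compare}(3), it is therefore enough to prove that $D_2=0$.

Since $c(M)|_F=(1+\xi)^7$, we have $c_2(M)=21\,(c_1(M)/7)^2$. The polynomial $e_2(b-b_0,\dots,b-b_6)$ in $b$ also has leading coefficient $21$. So the quadratic term of $D_2$ vanishes, and we can write
\[
D_2(b)=\alpha b+\beta .
\]
Let $\sigma=\sum_{j\in I}b_j$, so that $\sum_{j\in I'}b_j=-\sigma$. For $i\in I$, the even weights at $p_i$ add up to $4b_i-\sigma$, and $O_i$ and $O_i^0$ have the same $e_1$ and $e_3$. Hence
\[
D_3(b)=(4b-\sigma)D_2(b)
\]
at the four points $b=b_i$, $i\in I$. Both sides have degree at most $3$, so this holds identically. Newton's formula $\sum w^3=e_1^3-3e_1e_2+3e_3$, applied to $\Sigma_{p_i}$ and $\Lambda_i$ with $e_1=7b_i$, now gives, for all $i$,
\begin{equation}\label{cubes}
\sum_{w\in O_i}w^3-\sum_{w\in O_i^0}w^3=-3\varphi(b_i),\qquad \varphi(b)=(3b+\sigma)(\alpha b+\beta).
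\end{equation}

We derive three linear equations for $\alpha$ and $\beta$. The first two come from subtracting the identity of Lemma \ref{model}, for the parts $I$ and $I'$, from \eqref{key}.

\begin{enumerate}
\item \emph{The coefficient of $u^6\tau^2$.}

The coefficient of $u^6$ in the $i$-th summand of \eqref{key} is
\[
\tau^{m}\,\frac{\prod_{w\text{ odd}}w}{\prod_{w\text{ even}}w}\Bigl(1+\frac{\tau^2}{3}\Bigl(\sum_{w\text{ even}}w^2-\sum_{w\text{ odd}}w^2\Bigr)+\cdots\Bigr),
\]
where $m=0$ for $i\in I$ and $m=2$ for $i\in I'$. The leading coefficients agree with those in Lemma \ref{model}, so only $I$ contributes to the difference. Put $P(b)=\prod_{j\in I}(b-b_j)$ and $Q(b)=\prod_{j\in I'}(b-b_j)$. By \eqref{e2},
\[
\sum_{i\in I}\frac{Q(b_i)}{P'(b_i)}(\alpha b_i+\beta)=0 .
\]
The left side is the coefficient of $b^{-1}$ in the expansion of $(\alpha b+\beta)Q/P$ at infinity. Since $Q/P=b^{-1}+2\sigma b^{-2}+\cdots$, we obtain
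\begin{equation}\label{one}
2\sigma\alpha+\beta=0 .
\end{equation}

\item \emph{The coefficient of $u^2\tau^2$.}

In the $i$-th summand of \eqref{key}, this coefficient is
\[
-\frac13\Bigl(\sum_{w\text{ even}}\frac1w\Bigr)\Bigl(\sum_{w\in O_i}w^3\Bigr)+e_2(O_i),
\]
plus terms which depend only on the even weights and on $e_1(O_i)$. By \eqref{e2} and \eqref{cubes}, the difference of the two identities is
\[
\sum_{\{i,j\}}\frac{\varphi(b_i)-\varphi(b_j)}{b_i-b_j}+\sum_{i=0}^6D_2(b_i)=0 .
\]
Here the first sum runs over the nine pairs contained in $I$ or in $I'$. Each quotient equals $3\alpha(b_i+b_j)+\sigma\alpha+3\beta$, and the numbers $b_i+b_j$ add up to $3\sigma-2\sigma=\sigma$. The second sum is $7\beta$. Therefore
\begin{equation}\label{second}
12\sigma\alpha+34\beta=0 .
\end{equation}

\item \emph{The sum of the cubes.}

The cubes of all the weights add up to zero by \eqref{sums}, and so do the cubes of all the differences $b_i-b_j$. By \eqref{cubes}, $\sum_i\varphi(b_i)=0$, that is,
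\begin{equation}\label{third}
3\alpha\sum_ib_i^2+7\sigma\beta=0 .
\end{equation}
\end{enumerate}

Equations \eqref{one} and \eqref{second} give $\beta=0$. Since $\sum_ib_i^2>0$, equation \eqref{third} then gives $\alpha=0$. Thus $D_2=0$, and $M$ is linear.
\end{proof}

\end{document}
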